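\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}
\makeatletter\let\c@equation\c@thm\makeatother

\newcommand{\X}{\mathscr X}
\newcommand{\eU}{\mathscr U}
\newcommand{\co}{\mathscr O}
\newcommand{\eC}{\mathscr C}
\newcommand{\eD}{\mathscr D}
\newcommand{\eF}{\mathscr F}
\newcommand{\eG}{\mathscr G}
\newcommand{\eJ}{\mathscr J}
\newcommand{\eM}{\mathscr M}
\newcommand{\eN}{\mathscr N}
\newcommand{\eR}{\mathscr R}
\newcommand{\eV}{\mathscr V}
\newcommand{\eW}{\mathscr W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\De}{\Delta}
\newcommand{\D}{\mathbf D}
\newcommand{\Dc}{\mathbf D_{\mathrm c}}
\newcommand{\Dcb}{\mathbf D_{\mathrm c}^{\mathrm b}}
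\newcommand{\Dcs}{\mathbf D_{\mathrm c}^{*}}
\newcommand{\R}{\mathbf R}
\newcommand{\BG}{\boldsymbol\varGamma}
\newcommand{\Ed}{E_{\Delta}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\RHom}{\mathbf R\mathrm{Hom}}
\newcommand{\sHom}{\mathscr H\!om}
\newcommand{\sHomb}{\mathscr H\!om^{\bullet}}
\newcommand{\RsHom}{\mathbf R\mathscr H\!om}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}

\title[Gorenstein complexes and Cayley--Hamilton]
{Gorenstein complexes and the Cayley--Hamilton theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nayak and Sastry proved that a finite dimensional noetherian formal scheme
with a Gorenstein complex has dualizing complexes on finite \'etale covers of
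small open sets, that its Cousin functor preserves coherence, and that
Gorenstein complexes are twists of a dualizing complex by vector bundles when
a dualizing complex exists. We give a short proof. The cover is obtained by
adjoining an eigenvalue of one endomorphism of the Gorenstein complex, and the
dualizing complex is the corresponding eigenspace. The other two assertions
are proved without the cover. We also shorten the proof of their duality
theorem for $S_2$ sheaves.
\end{abstract}

\maketitle

\section{Introduction}

One map does most of the work in this paper, namely the evaluation map
\[
N\Lot\RHom(G_1,G_2)\longrightarrow\RHom(\RHom(N,G_1),G_2).
\]
It is an isomorphism for elementary reasons when $N$ has finitely generated
cohomology and $G_2$ has finite injective dimension, all three complexes being
bounded. We use it to reprove two results of Nayak and Sastry \cite{NS}.
In brief:

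1) Their theorem on Gorenstein complexes, which is our main concern, follows
from three choices of $N$, together with the Cayley--Hamilton theorem and a
computation of the Cousin complex of a dual.

2) Their symmetry between an $S_2$ sheaf and its dual follows from the same
computation and the triangle identity for a double dual.

The comparison with Grothendieck duality in \cite[\S\S\,4--5]{NS} is a separate
topic, and we do not treat it. No result of \cite{NS} is used in our proofs.
The following conventions hold throughout.
\begin{itemize}
\item Schemes, formal schemes and commutative rings are noetherian.
\item $\Dc$ is the derived category of complexes with coherent (over a ring,
finitely generated) cohomology, and $\Dcb$ is its bounded part.
\item On a formal scheme $\X$, $\BG=\R\varGamma'_{\X}$ is the derived torsion
functor, and $\Dcs(\X)$ is the essential image of $\Dc(\X)$ under $\BG$. On an
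ordinary scheme $\BG$ is the identity and $\Dcs=\Dc$.
\item $\Ed$ is the Cousin functor of a codimension function $\De$.
\end{itemize}

\subsection{Gorenstein complexes}
Parts (a) and (b) of the following statement are
\cite[Thm.\,6.3.10]{NS}, and part (c) is \cite[Thm.\,6.2.6]{NS}. The
terminology is recalled in \S\ref{ss:gor}.

\begin{thm}\label{thm:main}
Let $\X$ be a formal scheme of finite Krull dimension with a codimension
function $\De$. In \textup{(a)} and \textup{(b)} suppose that $(\X,\De)$ has a
c-Gorenstein complex $\eG$ which is non-exact on every connected component.
\begin{enumerate}
\item[(a)] Every closed point has an open neighborhood $\eU$ with a finite
\'etale surjection $\eU'\to\eU$ such that $\eU'$ has a c-dualizing complex.
\item[(b)] $\Ed\Dcs(\X)\subset\Dcs(\X)$. Thus on an ordinary scheme $\Ed$
preserves coherence of cohomology.
\item[(c)] If $\X$ has a c-dualizing complex, then it has one, $\eD$, with
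codimension function $\De$. Up to isomorphism, the c-Gorenstein complexes on
$(\X,\De)$ are then exactly the $\eD\otimes\eV$, and the t-Gorenstein complexes
in $\Dcs(\X)$ are exactly the $\BG\eD\otimes\eV$, with $\eV$ locally free of
finite rank.
\end{enumerate}
\end{thm}

For Gorenstein modules over a local ring, \'etale local existence of a
dualizing module is due to Fossum, Foxby, Griffith and Reiten
\cite[Cor.\,4.8]{FFGR}. The proof of (a) in \cite{NS} computes the
endomorphisms of $\eG$ on the completion at each closed point, using
Greenlees--May duality. It moves them to the Cousin complex by Suominen's
equivalence and shows that they form an Azumaya algebra. It then extends
Grothendieck's splitting theorem to formal schemes, and uses matrix units to
cut out a residual complex. Part (b) is deduced from (a) by descent.

Here the evaluation map with $N=R/\fm^n$ shows at once that $\End(G)$ is
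projective and is a matrix ring modulo $\fm^n$. By Cayley--Hamilton, a suitable
endomorphism satisfies a separable polynomial $f$, and one explicit idempotent
over $R[t]/(f)$ cuts out the dualizing complex. This needs none of the theorems
just listed. Taking for $N$ an arbitrary object of $\Dcb$ gives (b) directly,
and taking $N=G$ gives (c). Greenlees--May duality is invoked only in (b), to
see that membership in $\Dcs$ is local and passes to summands.

Several ideas are borrowed. The evaluation isomorphism is a standard tool of
Foxby's \cite[Lemma\,4.4]{AF}. Yekutieli and Zhang \cite[\S\,1]{YZ} obtained
matrix rings modulo powers of a prime, by Morita theory, for a dualizing complex
between a commutative and a noncommutative algebra. Lifting an element with
separable characteristic polynomial is the classical way to split an Azumaya
algebra over a local ring \cite{AG,Gr}; we apply it to the complex itself.
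Lemma~\ref{lem:cousin}, with its proof by truncation, is the computation of
Lipman, Nayak and Sastry \cite[Prop.\,9.3.5]{LNS}, carried out for a Gorenstein
complex in place of a dualizing one.

\subsection{$\De$-$S_2$ sheaves}
Theorem~\ref{thm:s2} below is \cite[Thm.\,3.2.8]{NS}, which builds on work of
Dibaei and Tousi \cite{DT} and of Kawasaki \cite{Kw}. The proof in \cite{NS}
goes through a universal property of the map from a sheaf to its Cousin complex.
We read the $\De$-$S_2$ condition as reflexivity, after which the theorem is
formal. This reading appears as a remark in \cite[3.2.2(3)]{NS}, and it is the
point of view of Koll\'ar's duality for torsion free $S_2$ sheaves \cite{Ko}.

\section{Preliminaries}

\subsection{Cousin complexes}
Let $\X$ be a formal scheme of finite Krull dimension. A codimension function
$\De\colon|\X|\to\mathbb Z$ increases by one under each immediate
specialization. It is bounded, and any two differ by a locally constant function.

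For an $\co_{\X,x}$-module $F$, let $i_xF$ be the constant sheaf $F$ on
$\overline{\{x\}}$, extended by zero. A complex is \emph{Cousin} if its term in
each degree $p$ has the form $\bigoplus_{\De(x)=p}i_xF(x)$. Such sheaves are
flasque. The functor $\Gamma_x$ of germs at $x$ supported in $\overline{\{x\}}$
takes $i_xF$ to $F$, and kills $i_yF$ for $y\ne x$. Write
$H^p_x=H^p\R\Gamma_x$. The Cousin functor has terms
\[
(\Ed\eF)^p=\bigoplus_{\De(x)=p}i_xH^p_x\eF .
\]
It is additive, commutes with restriction to open sets, and returns a Cousin
complex unchanged \cite[IV, \S\S\,2--3]{RD}, \cite[\S\,3.2]{LNS}.

\subsection{Formal schemes}
We use three general facts from \cite{AJL}. In the first two $\X=\Spf(R,I)$,
and $\kappa\colon\X\to\Spec R$ is the completion map.
\begin{enumerate}
\item[(F1)] The exact functor $M\mapsto\kappa^*\widetilde M$ gives an equivalence
$\Dc(R)\to\Dc(\X)$, and
$\kappa_*\BG\kappa^*\widetilde M\cong(\R\Gamma_IM)^{\sim}$
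\cite[3.1.1, 3.3.4, 5.2.4]{AJL}. We denote corresponding objects by $M$ and
$\eM$, $G$ and $\eG$, and so on. For bounded complexes $\RHom$ corresponds to
$\RsHom$, as one sees by resolving the first argument by finite free modules.
\item[(F2)] For $\eN,\eG\in\Dcb(\X)$ we have
$\BG\RsHom(\eN,\eG)\cong\RsHom(\eN,\BG\eG)$. This follows from the same
resolution, since $\BG$ is the tensor product with a bounded flat complex, the
stable Koszul complex on generators of $I$.
\item[(F3)] On any $\X$, a complex $\eF$ lies in $\Dcs$ if and only if it has
torsion cohomology and $\RsHom(\BG\co_\X,\eF)\in\Dc$ \cite[6.2.1, 6.3.1]{AJL}.
So membership in $\Dcs$ is a local property, inherited by direct summands.
\end{enumerate}

\subsection{Gorenstein and dualizing complexes}\label{ss:gor}
A complex on $(\X,\De)$ is \emph{t-Gorenstein} if it is isomorphic in $\D(\X)$
to a Cousin complex $\eJ$ of injective objects in the category of
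quasi-coherent torsion modules. Such a $\eJ$ is bounded. Its component $J(x)$ is
a direct sum of copies of the injective hull $E(x)$ of the residue field of
$\co_{\X,x}$, and $\sHomb(\eN,\eJ)=\RsHom(\eN,\eJ)$ for a bounded complex $\eN$
of coherent sheaves \cite[2.5.6]{AJL}. A complex $\eG\in\Dc(\X)$ is
\emph{c-Gorenstein} if $\BG\eG$ is t-Gorenstein.

A complex $D\in\Dcb(R)$ is \emph{dualizing} if it has finite injective dimension
and $R\iso\RHom(D,D)$. A complex $\eD\in\Dc^+(\X)$ is \emph{c-dualizing} if
$\co_\X\iso\RsHom(\eD,\eD)$ and the sheaves $\mathscr E\!xt^i(\eM,\eD)$ vanish
for all coherent torsion $\eM$ and all $i$ beyond a fixed bound. We need:
\begin{enumerate}
\item[(F4)] The pullback of a dualizing complex on $\Spec R$ to the completion
along a closed subset is c-dualizing \cite[2.5.2(2)]{AJL}. A c-dualizing complex
is c-Gorenstein for its associated codimension function
\cite[2.5.3]{AJL}, \cite[9.2.2]{LNS}.
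\end{enumerate}

\subsection{Two isomorphisms}
Let $N,G_1,G_2\in\Dcb(R)$, with $G_2$ of finite injective dimension. Then
evaluation is an isomorphism
\begin{equation}\label{eq:ev}
N\Lot_R\RHom(G_1,G_2)\iso\RHom(\RHom(N,G_1),G_2).
\end{equation}
Indeed, represent $N$ by a bounded above complex of finite free modules, $G_1$
by a bounded complex, and $G_2$ by a bounded complex of injectives. Then
$n\otimes\alpha\mapsto(u\mapsto\pm\alpha(u(n)))$ is an isomorphism of complexes.

\begin{lem}\label{lem:cousin}
For $\eJ$ as in \textup{\S\ref{ss:gor}} and $\eN\in\Dcb(\X)$, there is a
functorial isomorphism
\[
\Ed\,\RsHom(\eN,\eJ)\cong\sHomb(H^0\eN,\eJ).
\]
\end{lem}

\begin{proof}
Near a point $x$, represent $\eN$ by a bounded complex of coherent sheaves. Then
\[
\sHom(\eN^i,\eJ^p)=\bigoplus_{\De(y)=p}i_y\Hom(\eN^i_y,J(y)).
\]
These sheaves are flasque, and $\Gamma_x$ selects the summand $y=x$. Since $J(x)$
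is injective,
\[
H^{\De(x)}_x\RsHom(\eN,\eJ)=H^0\Hom^\bullet(\eN_x,J(x))=\Hom((H^0\eN)_x,J(x)).
\]
Hence $\Ed\RsHom(-,\eJ)$ inverts both truncation maps
$\eN\leftarrow\tau_{\le0}\eN\to H^0\eN$. By the first display,
$\sHomb(H^0\eN,\eJ)$ is already Cousin.
\end{proof}

\section{The $S_2$ condition}

This section is independent of the next. Here $X$ is an ordinary scheme with a
bounded residual complex $\eR$, whose codimension function is $\De$.

\subsection{The map $\mathsf s$}
Put $\eN'=\sHomb(\eN,\eR)$. Biduality says that $\eN\to\eN''$ is a
quasi-isomorphism for $\eN\in\Dcb(X)$. For a Cousin complex $\eF$, let $\eF^*$ be
the sheaf of chain maps $\eF\to\eR$. There are no nonzero maps
$\eF^p\to\eR^{p-1}$, so $\eF^*=H^0(\eF')$. In particular $(\eM')^*\cong\eM$ for
coherent $\eM$. For such $\eM$ set
\[
T\eM=(\Ed\eM)^*,\qquad U\eM=H^0(\eM').
\]
Lemma~\ref{lem:cousin}, applied to $\eN=\eM'$ and $\eJ=\eR$, gives
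\begin{equation}\label{eq:EM}
\Ed\eM\cong(U\eM)'.
\end{equation}

Suppose $\eM\ne0$, and let $x$ minimize $\De$ on $\Supp\eM$. Then $\eM'$ has no
terms below degree $\De(x)$, and its stalk at $x$ is the Matlis dual of $\eM_x$,
placed in that degree. So the first nonzero cohomology of $\eM'$ is in degree
$\De(x)$.

Let $\eC$ be the category of coherent sheaves on whose support $\De\ge0$. For
$\eM\in\eC$, the sheaf $U\eM$ is the sheaf of $0$-cocycles of $\eM'$. Write
$j_\eM\colon U\eM\to\eM'$ for the inclusion, and define
\[
\mathsf s_\eM\colon\eM\longrightarrow\eM''\xrightarrow{\ j_\eM'\ }(U\eM)'\cong\Ed\eM .
\]

\begin{defi}
A coherent sheaf $\eM$ belongs to $S_2(\De)$ if the first nonzero cohomology of
$\eM'$ is in degree $0$ and $H^0(\mathsf s_\eM)$ is an isomorphism. It is
\emph{Cohen--Macaulay up to degree $m$} if moreover $\mathsf s_\eM$ is a
quasi-isomorphism at every $x$ with $\De(x)\le m$.
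\end{defi}

\subsection{The symmetry}

\begin{thm}\label{thm:s2}
The functors $T$ and $U$ take $S_2(\De)$ to itself, and on $S_2(\De)$ there are
functorial isomorphisms
\[
T\cong U,\qquad T^2\cong\mathbf 1\cong U^2,\qquad \Ed T\cong(-)'.
\]
The isomorphism $T^2\cong\mathbf 1$ can be taken to be the one obtained from the
last isomorphism by applying $(-)^*$ and biduality. If one of $\eM$, $T\eM$,
$U\eM$ is Cohen--Macaulay up to degree $m$, then so are the others.
\end{thm}

\begin{proof}
On $\eC$ we have $U=\sHom(-,\omega)$, where $\omega=\ker(\eR^0\to\eR^1)$, and $U$
preserves $\eC$. Let $\eta_\eM\colon\eM\to UU\eM$ be evaluation. Under
\eqref{eq:EM} we have $\mathsf s_\eM=j_{U\eM}\circ\eta_\eM$, since both maps send
a section $a$ to $u\mapsto u(a)$. Thus $S_2(\De)$ consists of the nonzero
$\eM\in\eC$ for which $\eta_\eM$ is an isomorphism. (For such $\eM$ we have
$U\eM\neq0$, so the cohomology of $\eM'$ does begin in degree $0$.) The triangle
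identity
\[
U(\eta_\eM)\circ\eta_{U\eM}=1
\]
now shows that $U$ preserves $S_2(\De)$, and $\eta$ gives $U^2\cong\mathbf 1$.
By \eqref{eq:EM},
\[
T\eM\cong((U\eM)')^*\cong U\eM,\qquad
\Ed T\eM\cong\Ed U\eM\cong(UU\eM)'\cong\eM'.
\]
Applying $(-)^*$ to the second chain gives $T^2\eM\cong(\eM')^*\cong\eM$.

Finally, naturality of $j$ and the triangle identity give
$\eta_\eM'\circ\mathsf s_{U\eM}=j_\eM$. So $\mathsf s_{U\eM}$ is isomorphic to
$j_\eM$, while $\mathsf s_\eM$ is by definition the dual of $j_\eM$. By biduality,
the two are quasi-isomorphisms at the same points.
\end{proof}

\section{Gorenstein complexes}

We return to $(\X,\De)$ as in Theorem~\ref{thm:main}.

\subsection{Endomorphisms}
In this subsection $\X=\Spf(R,I)$. Since $I$ lies in the Jacobson radical, maximal
ideals $\fm$ of $R$ correspond to closed points $x$ of $\X$. Let $\eG$ be
c-Gorenstein, with $\BG\eG\cong\eJ$, and let $G\in\Dc(R)$ correspond to $\eG$.

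\begin{lem}\label{lem:affine}
The complex $G$ is bounded and has finite injective dimension. For each closed
point $x$ we have $J(x)\cong E(x)^{r(x)}$ with $r(x)$ finite, and for every
$R$-module $N$ killed by a power of $\fm$,
\begin{equation}\label{eq:loc}
\RHom(N,G)\cong\Hom(N,J(x))[-\De(x)].
\end{equation}
\end{lem}

\begin{proof}
By (F1), $\R\Gamma_IG$ is bounded. Hence so is
$K\otimes G\cong K\otimes\R\Gamma_IG$, where $K$ is the Koszul complex on
generators of $I$. For $a\in I$ and $C\in\Dc(R)$, the module $H^iC/aH^iC$ embeds
in $H^i$ of the cone of $a\colon C\to C$. Nakayama's lemma, applied once for each
generator, shows that $G$ is bounded.

Again by (F1), $\R\Gamma_\fm G\cong\Gamma_x\eJ=J(x)[-\De(x)]$. As $R_\fm$ and
$\co_{\X,x}$ have the same completion, $E(x)$ is the injective hull of $R/\fm$
over $R$, and \eqref{eq:loc} follows. Taking $N=R/\fm$ shows that $r(x)$ is finite
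and that $\Ext^i(R/\fm,G)=0$ for $i>\max\De$. For a complex in $\Dcb(R)$, such
vanishing at all maximal ideals bounds the injective dimension (Bass's criterion;
see \cite[5.3, 5.5]{AF}).
\end{proof}

\begin{prop}\label{prop:end}
If $\eG_1,\eG_2$ are c-Gorenstein on $(\X,\De)$, then $\RHom(G_1,G_2)$ is a finite
projective module placed in degree $0$. For $A=\RHom(G,G)$ and every $n\ge1$ there
is an isomorphism of $R$-algebras
\[
A/\fm^nA\cong M_{r(x)}(R/\fm^n).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:affine}, $P=\RHom(G_1,G_2)$ lies in $\Dcb(R)$. Put $d=\De(x)$ and
$V_i=\Ext^d(R/\fm^n,G_i)=\Hom(R/\fm^n,J_i(x))$. Apply \eqref{eq:ev} with
$N=R/\fm^n$, and then \eqref{eq:loc} twice:
\[
R/\fm^n\Lot P\cong\RHom(V_1[-d],G_2)\cong\Hom(V_1,J_2(x))=\Hom(V_1,V_2).
\]
The right side sits in degree $0$. Taking $n=1$, we see that the minimal free
resolution of every $P_\fm$ is concentrated in degree $0$. So $P$ is projective.

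The resulting bijection $P/\fm^nP\to\Hom(V_1,V_2)$ sends $\alpha$ to
$\Ext^d(R/\fm^n,\alpha)$, by naturality of the map $\RHom(R/\fm^n,G_i)\to G_i$.
It is therefore multiplicative when $G_1=G_2=G$. In that case $V_1$ is the sum of
$r(x)$ copies of the Matlis dual of $R/\fm^n$, whose endomorphism ring is $R/\fm^n$.
\end{proof}

It follows, on an arbitrary $\X$, that $\RsHom(\eG_1,\eG_2)$ is locally free of
finite rank. If $\RsHom(\eG,\eG)$ has rank zero on a connected component, then the
identity of $\eG$ is locally zero there, and $\eG$ is exact there. So in parts (a)
and (b) of the theorem this rank is everywhere positive.

\subsection{The \'etale cover}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(a)}]
We may assume $\X=\Spf(R,I)$. Let $\fm$ be the given closed point, and put
$k=R/\fm$ and $r=r(x)\ge1$. To \emph{shrink} will mean to invert an element of
$R\setminus\fm$. We complete again only at the end.

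Choose a monic separable $f_0\in k[t]$ of degree $r$. (Take an irreducible one if
$k$ is finite, and one with $r$ distinct roots in $k$ otherwise.) Lift its
companion matrix in $M_r(k)=A/\fm A$ to an element $\varphi\in A$, and let
$L\subset A$ be the $R$-span of $1,\varphi,\dots,\varphi^{r-1}$. The
Cayley--Hamilton theorem in $M_r(R/\fm^n)$ gives $\varphi^r\in L+\fm^nA$ for all
$n$. By Krull's intersection theorem for $A/L$, we have $\varphi^r\in L$ after
shrinking. That is, $f(\varphi)=0$ for a monic $f\in R[t]$ of degree $r$.

The minimal polynomial of the companion matrix is $f_0$, so $f$ reduces to $f_0$.
Shrink so that the discriminant of $f$ is a unit. Then $B=R[t]/(f)$ is \'etale and
free of rank $r$ over $R$. Let $\tau\in B$ be the class of $t$, and write
$f(t)=(t-\tau)g(t)$ in $B[t]$. The element $g(\tau)=f'(\tau)$ is a unit. Put
\[
e=g(\tau)^{-1}g(\varphi)\ \in\ A_B:=B\otimes_RA=\RHom_B(B\otimes_RG,\,B\otimes_RG).
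\]
Since $f(\varphi)=0$ we have $\varphi e=\tau e$. Hence $g(\varphi)e=g(\tau)e$, that
is, $e^2=e$. Idempotents split in $\D(B)$ \cite[Prop.\,3.2]{BN}, so $e$ defines a
direct summand $D\in\Dcb(B)$ of $B\otimes_RG$. We show that $D$ is dualizing after
one more shrinking.

As $f$ is monic, $B\cong\Hom_R(B,R)$ as a $B$-module. So
$B\otimes_RG\cong\Hom_R(B,G)$. The exact functor $\Hom_R(B,-)$ preserves
injectives, and therefore $D$ has finite injective dimension over $B$.

Next, $\RHom_B(D,D)=eA_Be$ is a finite projective $B$-module. Let $\fn$ be a prime
of $B$ over $\fm$. In $A_B\otimes_Bk(\fn)=M_r(k(\fn))$ the matrix $\varphi$ has
characteristic polynomial $f_0$, and $e$ is the projection onto the eigenline of
the simple eigenvalue $\tau$. So the fiber of $eA_Be$ at $\fn$ is the line spanned
by $e$. The homothety $B\to eA_Be$ is thus an isomorphism at every $\fn$ over
$\fm$. Its kernel and cokernel are finite over $R$, so they vanish after shrinking.

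Let $\eU'\to\eU$ be the $I$-adic completion of $\Spec B\to\Spec R$. Then $\eU$ is
an open neighborhood of $x$ in $\X$, and the map is finite \'etale of degree $r$.
By (F4), the pullback of $D$ to $\eU'$ is c-dualizing.
\end{proof}

\begin{rem}
Near $\fm$, the complex $G$ is just $D$ with its $B$-structure forgotten. To see
this, apply $\RHom_R(k,-)$ to the composite $G\to B\otimes_RG\to D$ and extend
scalars to an algebraic closure of $k$. The result is the decomposition of
$\Ext^{\De(x)}(k,G)$ into the eigenlines of $\varphi$, which is an isomorphism. The
cone of $G\to D$ lies in $\Dcb(R)$, so it vanishes near $\fm$.
\end{rem}

\subsection{Coherence of Cousin complexes}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(b)}]
Let $\eF=\BG\eM$ with $\eM\in\Dc(\X)$. By (F3) we may assume that $\X=\Spf(R,I)$
and that $A$ is free, of rank $q>0$. The function $\De$ is bounded, and the
functors $\R\Gamma_x\BG$ have cohomological dimension bounded independently of $x$.
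So truncating $\eM$ far enough out on both sides does not change $\Ed\eF$, and we
may assume $\eM$ bounded.

Put $N=\RHom(M,G)\in\Dcb(R)$. By \eqref{eq:ev},
\[
M^{\oplus q}\cong M\otimes_RA\cong\RHom(N,G).
\]
Applying $\BG$ and (F2), we get $\eF^{\oplus q}\cong\RsHom(\eN,\eJ)$. By
Lemma~\ref{lem:cousin} and (F2) again,
\[
(\Ed\eF)^{\oplus q}\cong\sHomb(H^0\eN,\eJ)\cong\BG\RsHom(H^0\eN,\eG)\in\Dcs(\X).
\]
By (F3), the summand $\Ed\eF$ lies in $\Dcs(\X)$ too.
\end{proof}

\subsection{Twists of a dualizing complex}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(c)}]
Translating a c-dualizing complex separately on each connected component, we obtain
one, $\eD$, with codimension function $\De$. It is c-Gorenstein by (F4). So is each
$\eD\otimes\eV$, because $\BG(\eD\otimes\eV)\cong\BG\eD\otimes\eV$.

Conversely, let $\eG$ be c-Gorenstein. By Proposition~\ref{prop:end},
$\eW=\RsHom(\eG,\eD)$ is locally free of finite rank. The natural map
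\[
\eG\longrightarrow\RsHom(\eW,\eD)=\eD\otimes\eW^{\vee}
\]
is an isomorphism, since locally it is \eqref{eq:ev} with $N=G$ and $G_1=G_2=D$,
where $D$ now corresponds to $\eD$. The t-Gorenstein complexes in $\Dcs(\X)$ are by
definition the images under $\BG$ of the c-Gorenstein ones, which gives the last
assertion.
\end{proof}

\end{document}
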